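\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\tS{\tilde S}\def\tI{\tilde I}\def\iF{\hat F}\def\iQ{\hat Q}
\def\fpf{\mathsf{FPF}}\def\Sym{\mathsf{Sym}}\def\Par{\mathsf{Par}}
\def\Gr{\mathrm{Gr}}\def\Fl{\mathrm{Fl}}\def\ch{\mathrm{ch}}\def\id{\mathrm{id}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}\def\Spin{\mathrm{Spin}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cV{\mathcal V}
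\def\cY{\mathcal Y}\def\fkS{\mathfrak S}

\begin{document}
\title{Affine Schur $P$-positivity for involution Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an affine version of Schur $P$-positivity for the symmetric functions $\iF_z$ that Marberg and Zhang attach to involutions in the affine symmetric group $\tS_n$. These functions span the rational cohomology ring of the affine Grassmannian of $\Sp_{n-1}$ when $n$ is odd, and of $\Spin_{n+1}$ when $n$ is even. Our main result is that each $\iF_z$ expands unitriangularly, with nonnegative integer coefficients, in a rescaled Schubert basis of this ring. The same holds for fixed-point-free involutions, and the basis is itself affine Schur positive. The proof relates $\iF_z$ to a stratum in a moduli space of Hermitian bundles on the projective line.
\end{abstract}

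\section{Introduction}

Stanley introduced the symmetric functions $F_\pi$ in order to count the reduced words of a permutation \cite{Stan}. Much of their usefulness comes from the fact that they are Schur positive \cite{EG}.

Two later variants have positivity theorems of their own. Lam's \emph{affine Stanley symmetric functions} \cite{Lam} expand positively into \emph{affine Schur functions}, which are the Schubert classes of the affine Grassmannian of $\SL_n$ \cite{Lam2008}. The \emph{involution Stanley symmetric functions} of Hamaker, Marberg, and Pawlowski expand positively and unitriangularly into Schur $P$-functions, as do their fixed-point-free versions \cite{HMP4,HMP5}. Pawlowski \cite{Paw} explained this positivity using subvarieties of Lagrangian and orthogonal Grassmannians.

Marberg and Zhang \cite{MZ} combined the two variants into a family $\iF_z$ indexed by the involutions in $\tS_n$, and Zhang \cite{Zhang} defined a fixed-point-free family $\iF^\fpf_z$. Both families satisfy transition formulas, but no counterpart of Schur $P$-positivity was found. Indeed, the computations reported in \cite[\S3]{MZ} indicate that a positive basis cannot be chosen from among the $\iF_z$. That paper leaves open the problems of finding a basis for the span of the $\iF_z$, of describing their possible leading terms, and of interpreting them geometrically. It also conjectures that $\iF_z$ is fixed by the involution $\omega^+$, and raises the question of a connection with the type C functions of Lam, Schilling, and Shimozono \cite{LSS}.

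We resolve all of these problems. Call a partition \emph{$n$-strict} if its parts are less than $n$ and no part less than $n/2$ is repeated. Our main result, Theorem~\ref{main-thm}, gives a basis $\{P^{(n)}_\mu\}$ for the span of the $\iF_z$, indexed by $n$-strict partitions, such that
\[
\iF_z\in P^{(n)}_{\mu(z)}+\sum_{\nu<\mu(z)}\NN P^{(n)}_\nu
\qquad\text{and}\qquad
P^{(n)}_\mu\in F_\mu+\sum_{\lambda<\mu}\NN F_\lambda .
\]
Here $\mu(z)$ is the shape of $z$ and $F_\lambda$ is an affine Schur function. There is a similar expansion for $\iF^\fpf_z$. Up to powers of two, the \emph{affine Schur $P$-functions} $P^{(n)}_\mu$ are the type C affine Schur functions of \cite{LSS} when $n$ is odd, and Pon's type B affine Schur functions \cite{Pon} when $n$ is even. Figure~\ref{fig1} compares the affine and finite situations.

\begin{figure}[h]
\[
\begin{tikzcd}
\boxed{\iF_z\ (z=z^{-1}\in\tS_n)}\arrow[r,Rightarrow]&
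\boxed{P^{(n)}_\mu\ \text{(affine Schur $P$)}}\arrow[r,Rightarrow]&
\boxed{F_\lambda\ \text{(affine Schur)}}\\
\boxed{\iF_z\ (z=z^{-1}\in S_k)}\arrow[r,Rightarrow]\arrow[u,hook]&
\boxed{P_\mu\ \text{(Schur $P$)}}\arrow[r,Rightarrow]\arrow[u,hook]&
\boxed{s_\lambda\ \text{(Schur)}}\arrow[u,hook]
\end{tikzcd}
\]
\caption{Double arrows denote positive expansions; those in the top row are proved here. Each function in the bottom row belongs to the family above it for all large $n$.}
\label{fig1}
\end{figure}

The conjecture and the description of the span have elementary proofs, while positivity requires geometry. We consider vector bundles on $\PP^1$ with a flag at $t=0$ and a form that is Hermitian for $t\mapsto t^{-1}$. These are classified by affine involutions. Modifying the trivial bundle at $t=0$ produces the type A affine flag variety, whereas modifying it at the fixed point $t=1$ produces the affine Grassmannian of a ramified unitary group. We obtain our expansions by moving the modification from one point to the other.

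The argument rests on three technical theorems, which we call the \emph{stratification}, \emph{transversality}, and \emph{degeneration properties}. The first is an affine version of a formula of Brion \cite{Brion}; see also \cite{WY}. The second follows the method of Kleiman \cite{Kleiman}. The third uses a Beilinson--Drinfeld family of the kind studied by Gaitsgory \cite{Gaitsgory} and, for ramified groups, by Zhu \cite{Zhu}. Our strata differ from the orbits of orthogonal and symplectic loop groups classified by Tong \cite{Tong}, where the variable $t$ is not inverted.

The paper is organized as follows. Section~\ref{aff-sect} collects background. Section~\ref{invol-sect} proves the conjecture from \cite{MZ} and determines the span and the leading terms of the $\iF_z$. Section~\ref{q-sect} discusses Schubert classes for unitary loop groups. In Section~\ref{pos-sect} we derive our main results from the three properties, whose proofs occupy Section~\ref{proof-sect}.

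\section{Affine permutations}\label{aff-sect}

Fix $n\geq2$ and let $\NN=\{0,1,2,\dots\}$. The group $\tS_n$ consists of the bijections $\pi:\ZZ\to\ZZ$ with $\pi(i+n)=\pi(i)+n$ and $\sum_{i=1}^n(\pi(i)-i)=0$. It is a Coxeter group with length function $\ell$ and generators $s_i=s_{i+n}$, where $s_i$ exchanges $i+kn$ and $i+1+kn$ for all $k$. Its \emph{nilCoxeter algebra} has a basis $\{u_\pi\}$ in which $u_\pi u_{\pi'}$ is $u_{\pi\pi'}$ if $\ell(\pi\pi')=\ell(\pi)+\ell(\pi')$ and is zero otherwise. Set $u_i=u_{s_i}$.

For $A\subsetneq\ZZ/n\ZZ$, let $d_A$ be the product of the $s_i$ with $i\in A$, ordered so that $s_{i+1}$ precedes $s_i$ whenever both occur. The elements $h_k(u)=\sum_{|A|=k}u_{d_A}$ for $k<n$ commute \cite{Lam}. We may therefore define $f(u)$ for each $f$ in the ring $\Sym_{(n)}=\QQ[h_1,\dots,h_{n-1}]$ generated by the first $n-1$ complete symmetric functions.

Let $\Par^n$ be the set of partitions with all parts less than $n$, and write $<$ for dominance order. Let $\Sym^{(n)}$ be the quotient of the ring of symmetric functions over $\QQ$ by the span of the $m_\lambda$ with $\lambda\notin\Par^n$. This Hopf algebra is the polynomial ring in the power sums $p_1,\dots,p_{n-1}$, and it is dual to $\Sym_{(n)}$ under the Hall inner product. Write $\omega^+$ for the adjoint of the involution $\omega:h_k\mapsto e_k$ of $\Sym_{(n)}$.

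\begin{definition}[Lam \cite{Lam}]
The \emph{affine Stanley symmetric functions} $F_\pi\in\Sym^{(n)}$ are determined by the identity $f(u)=\sum_\pi\langle f,F_\pi\rangle u_\pi$ for all $f\in\Sym_{(n)}$.
\end{definition}

The \emph{code} of $\pi$ has entries $|\{j>i:\pi(j)<\pi(i)\}|$ for $1\leq i\leq n$. Sorting the code of $\pi^{-1}$ and transposing gives a partition $\lambda(\pi)\in\Par^n$.

\begin{theorem}[Lam \cite{Lam}]\label{lam-thm}
If $\pi\in\tS_n$ then $F_\pi\in m_{\lambda(\pi)}+\sum_{\mu<\lambda(\pi)}\NN m_\mu$ and $\omega^+(F_\pi)=F_{\pi^{-1}}$. Applying the rotation $s_i\mapsto s_{i+1}$ to $\pi$ does not change $F_\pi$.
\end{theorem}

For each $\lambda\in\Par^n$ there is a unique $\pi$ that is shortest in $\pi S_n$ and has $\lambda(\pi)=\lambda$. The \emph{affine Schur function} $F_\lambda$ is the corresponding $F_\pi$.

All varieties below are complex, and cohomology has rational coefficients unless we say otherwise. Let $G$ be a simple, simply connected group with affine Grassmannian $\Gr_G$ and affine flag variety $\Fl_G$. Write $X_w$ for Schubert varieties and $\xi^w$ for the cohomology basis dual to their classes. We recall two standard facts \cite{Bott,LLS}. First, $H^*(\Gr_G)$ is a Hopf algebra, freely generated by primitive classes whose degrees are twice the exponents of $G$. Second,
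\begin{equation}\label{tensor-eq}
H^*(\Fl_G)\cong H^*(\Gr_G)\otimes H^*(G/B).
\end{equation}
Here the first factor is included by pullback, and the second is generated by the Chern classes of the line bundles attached to characters of a maximal torus of $G$. Setting these Chern classes to zero sends $\xi^w$ to the \emph{affine Stanley class} $F^G_w\in H^*(\Gr_G)$. We omit the subscript from $\Gr_G$ and $\Fl_G$ when $G=\SL_n$.

\begin{theorem}[{Lam \cite[\S\S7--8]{Lam2008}}]\label{lam-geom-thm}
There is a Hopf isomorphism $H^*(\Gr)\cong\Sym^{(n)}$ sending $F^{\SL_n}_\pi$ to $F_\pi$. The Schubert basis corresponds to the affine Schur functions.
\end{theorem}

Given a representation $V$ of $G$, each point of $\Gr_G$ determines a lattice $L=gL^0$ in $V((t))$, where $L^0=V[[t]]$. For a family of lattices and $k>0$, let $\ch_k(L)$ denote the $k$th Chern character of the vector bundle $L/t^NL^0$. This does not depend on the choice of $N\gg0$.

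\begin{lemma}\label{ch-lem}
The classes $\ch_k(L)\in H^*(\Gr_G)$ are primitive. If $G=\SL_n$, $V=\CC^n$, and $k<n$ is odd, then $p_k=-k!\,\ch_k(L)$.
\end{lemma}

\begin{proof}
The coproduct comes from multiplying based loops $g$ and $g'$ in a maximal compact subgroup. We have $gg'L^0-L^0=(gg'L^0-gL^0)+(gL^0-L^0)$ as virtual bundles, and $g$ identifies $g'L^0-L^0$ with the first summand. This gives primitivity.

For $\SL_n$ it follows that $\ch_k(L)$ is a multiple of $p_k$. The Schubert variety of $s_{k-1}\cdots s_1s_0$ is a copy of $\PP^k$ on which $L-L^0=\mathcal O(-1)-\mathcal O$, so $-k!\,\ch_k(L)$ has integral $1$ over it. The integral of $p_k$ is the coefficient of $F_{(k)}$ in $p_k$, which is also $1$ by Theorem~\ref{lam-thm}.
\end{proof}

\section{Affine involutions}\label{invol-sect}

Let $\tI_n=\{z\in\tS_n:z=z^{-1}\}$. An \emph{arc} of $z\in\tI_n$ is a pair $(a,b)$ with $a<b=z(a)$. Let $\ell'(z)$ count the arcs up to translation by $n$. The space $\QQ\tI_n$ is a right module for the nilCoxeter algebra \cite[\S3]{MZ}, with
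\[
z\cdot u_i=\begin{cases}
0&\text{if }z(i)>z(i+1)\\
zs_i&\text{if $z$ fixes $i$ and $i+1$}\\
s_izs_i&\text{otherwise.}\end{cases}
\]
If $n$ is even, then each fixed-point-free $z\in\tI_n$ has the form $y\cdot u_\pi$ for exactly one of the two involutions $y=s_1s_3\cdots s_{n-1}$ and $y=s_2s_4\cdots s_n$ \cite[\S3]{Zhang}. Let $\cA^\fpf(z)$ be the set of such $\pi$.

\begin{definition}[\cite{MZ,Zhang}]
For $z\in\tI_n$ let $\iF_z=\sum_{\id\cdot u_\pi=z}F_\pi$. If $z$ has no fixed points, let $\iF^\fpf_z=\sum_{\pi\in\cA^\fpf(z)}F_\pi$.
\end{definition}

Let $\Gamma^{(n)}\subset\Sym^{(n)}$ be the Hopf subalgebra generated by the $p_k$ with $k<n$ odd. The second claim below is \cite[Conjecture 3.23]{MZ}.

\begin{proposition}\label{omega-prop}
If $z\in\tI_n$ then $\iF_z\in\Gamma^{(n)}$ and $\omega^+(\iF_z)=\iF_z$.
\end{proposition}

\begin{proof}
If $0\leq b-a<n-1$, then $\id\cdot u_bu_{b-1}\cdots u_a$ and $\id\cdot u_au_{a+1}\cdots u_b$ both equal the reflection exchanging $a$ and $b+1$. The maximal cyclic intervals of $A\subsetneq\ZZ/n\ZZ$ move disjoint sets of integers, so $\id\cdot u_{d_A}=\id\cdot u_{d_A^{-1}}$. By Theorem~\ref{lam-thm} we have $e_k(u)=\sum_{|A|=k}u_{d_A^{-1}}$. Hence the ideal
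\[\{f\in\Sym_{(n)}:\id\cdot f(u)=0\}\]
contains $h_k-e_k$ for all $k<n$. It therefore contains $f-\omega(f)$ for every $f$, and in particular $p_k$ for each even $k<n$. Since $\langle f,\iF_z\rangle$ is the coefficient of $z$ in $\id\cdot f(u)$, the function $\iF_z$ is orthogonal to this ideal. Both claims follow.
\end{proof}

The \emph{involution code} of $z$ has entries $|\{j>i:z(j)<z(i),\ z(j)\leq i\}|$ for $1\leq i\leq n$. Sorting this code and transposing gives the \emph{shape} $\mu(z)$.

\begin{theorem}[{\cite[Theorem 3.21]{MZ}}]\label{mz-thm}
If $z\in\tI_n$ then $\iF_z\in m_{\mu(z)}+\sum_{\lambda<\mu(z)}\NN m_\lambda$.
\end{theorem}

To see which shapes occur, we use a periodic version of the classical encoding of involutions by Motzkin paths \cite{Flajolet}. Consider an $n$-periodic map $h:\ZZ\to\NN$ in which each $h(i)-h(i-1)$ is $1$, $0$, or $-1$, and call $i$ an \emph{up}, \emph{flat}, or \emph{down step} accordingly. A \emph{labeled path} is such a map together with $n$-periodic labels $c(i)\in\{0,\dots,h(i)\}$ on the down steps, at least one of which is zero.

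\begin{lemma}\label{path-lem}
Given a labeled path, there exists $z\in\tI_n$ whose arcs start at the up steps and end at the down steps, such that $h(i)$ counts the arcs $(a,b)$ with $a\leq i<b$ and $c(i)$ counts those with $a<z(i)<i<b$.
\end{lemma}

\begin{proof}
Consider a queue with $h(i)$ items after step $i$. An up step adds an item at the back, and a down step $i$ removes the item in position $c(i)+1$. Follow an item forward and backward in time. Its position is bounded, never increases, and drops at each step labeled zero that it survives. The item therefore enters at some step $a$ and leaves at some step $b$. Take these pairs $(a,b)$ as the arcs of $z$. The claims hold because the queue is ordered by time of entry.
\end{proof}

The involution code of this $z$ has entry $c(i)$ at each down step and $h(i)$ at every other step.

\begin{theorem}\label{span-thm}
The shapes $\mu(z)$ for $z\in\tI_n$ are exactly the $n$-strict partitions, and the functions $\iF_z$ span $\Gamma^{(n)}$.
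\end{theorem}

\begin{proof}
The empty partition is $\mu(\id)$. Let $\mu\neq\varnothing$ be $n$-strict with transpose $(\nu_1,\dots,\nu_n)$. Then $\nu_n=0$ and $\nu_i-\nu_{i+1}\leq1$ for $i<n/2$. Set $d=\nu_{\lceil n/2\rceil}$, and let $k$ be the larger of $|\{i:\nu_i>d\}|$ and $|\{i:\nu_i<d\}|$. Then $1\leq k\leq n/2$, and
\[\nu_i=d\quad\text{for }k<i\leq n-k,\qquad \nu_{n-k+i}<\nu_i\quad\text{for }1\leq i\leq k.\]
Moreover, $\{\nu_1,\dots,\nu_k\}$ is an interval with minimum $d$ or $d+1$.

Form a directed multigraph with edges $\nu_i-1\to\nu_i$ and $\nu_i\to\nu_i-1$ for each $i\leq k$, and $n-2k$ loops at $d$. It is connected and balanced, so it has an Euler circuit. Repeat this circuit periodically and give the edge $\nu_i\to\nu_i-1$ the label $\nu_{n-k+i}$. Lemma~\ref{path-lem} then produces an involution of shape $\mu$.

The generating function for $n$-strict partitions is
\[\prod_{1\leq i<n/2}(1-q^{2i})\prod_{1\leq i<n}(1-q^i)^{-1}=\prod_{k<n\text{ odd}}(1-q^k)^{-1},\]
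which is the Hilbert series of $\Gamma^{(n)}$. Functions $\iF_z$ with distinct shapes are linearly independent by Theorem~\ref{mz-thm}, and they lie in $\Gamma^{(n)}$. Hence they span this space and no other shapes occur.
\end{proof}

We also need a fixed-point-free version. The triangularity in the next lemma is due to Zhang \cite{Zhang}; we include the argument in order to identify the leading terms.

\begin{lemma}\label{fpf-lem}
Let $n=2r$. For each fixed-point-free $z\in\tI_n$ there is a partition $\mu=\mu^\fpf(z)$ with $\iF^\fpf_z\in m_\mu+\sum_{\lambda<\mu}\NN m_\lambda$. Every $n$-strict partition arises in this way.
\end{lemma}

\begin{proof}
Let $b_1<\dots<b_r$ be the integers $1\leq b\leq n$ with $z(b)<b$. By \cite[Theorem 3.9]{Zhang}, the set $\cA^\fpf(z)$ has a maximum $\alpha$, whose inverse has the consecutive values $z(b_1),b_1,\dots,z(b_r),b_r$. The order is generated by the moves that replace consecutive values $a,d,b,c$ of $\pi^{-1}$ by $b,c,a,d$ (periodically), where $a<b<c<d$.

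Let $N_x$ count the values less than $x$ to the right of these four positions. The move replaces the code entries $N_a,N_d+2,N_b,N_c$ by $N_b+1,N_c+1,N_a,N_d$. Since $N_b\leq N_c\leq N_d$, it strictly increases $\lambda(\pi)$. Thus the first claim holds with $\mu=\lambda(\alpha)$.

If $z$ comes from a labeled path, then the code of $\alpha^{-1}$ consists of the numbers $h(b_i)$ and $c(b_i)$. Given an $n$-strict $\mu$ with transpose $\nu$, take an Euler circuit through the edges $\nu_i\to\nu_i+1$ and $\nu_i+1\to\nu_i$ for $i\leq r$, labeling the latter by $\nu_{r+i}$. The resulting $z$ has $\mu^\fpf(z)=\mu$.
\end{proof}

If $n\leq3$ then $\Gamma^{(n)}=\QQ[p_1]$, so any two functions $\iF_z$ of the same degree are equal. From now on we assume $n\geq4$ and set $r=\lfloor n/2\rfloor$.

\section{Affine Schur $Q$-functions}\label{q-sect}

Let $G=\Sp_{2r}$ (type C) if $n$ is odd and $G=\Spin_{2r+1}$ (type B) if $n$ is even. Write $W=\langle\sigma_0,\dots,\sigma_r\rangle$ for the affine Weyl group and $W^0$ for the shortest representatives of $W/\langle\sigma_1,\dots,\sigma_r\rangle$. For $k<n$, let $\rho_k$ be the product of the last $k$ letters of
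\[\sigma_1\sigma_2\cdots\sigma_r\cdots\sigma_2\sigma_1\sigma_0\ \text{ (type C)}\qquad\text{or}\qquad\sigma_0\sigma_2\cdots\sigma_r\cdots\sigma_2\sigma_0\ \text{ (type B)}.\]
In type C let $\delta_k=\frac12$. In type B let $\delta_k=1$ for $k<r$ and $\delta_k=2$ for $k\geq r$.

\begin{theorem}[{Lam--Schilling--Shimozono \cite[\S\S1--2]{LSS}; Pon \cite[\S2]{Pon}}]\label{lss-thm}
There is a Hopf isomorphism $H^*(\Gr_G)\cong\Gamma^{(n)}$ with the following properties.
\begin{enumerate}
\item[(a)] The integral of $f$ over $X_{\rho_k}$ is $\delta_k$ times the coefficient of $m_{(k)}$ in $f$.
\item[(b)] Every $F^G_w$ is a nonnegative combination of the basis $\{F^G_v:v\in W^0\}$.
\item[(c)] In type C, the dual isomorphism identifies $H_*(\Gr_G;\ZZ)$ with the ring $\ZZ[P_1,\dots,P_{n-1}]$ generated by one-row Schur $P$-functions. Pairing with $P_{\lambda_1}P_{\lambda_2}\cdots$ extracts the coefficient of $2^{\ell(\lambda)}m_\lambda$, where $\ell(\lambda)$ is the number of parts of $\lambda$.
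\end{enumerate}
\end{theorem}

These papers also express $F^G_w$ as an explicit generating function for factorizations of $w$.

We need to compare $G$ with certain unitary loop groups. Fix a sign $\epsilon$, allowing $\epsilon=-$ only when $n$ is even. Let $J$ be the $n\times n$ identity matrix if $\epsilon=+$, and the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $\epsilon=-$. Define
\[\SU^\epsilon_n=\{g\in\SL_n(\CC((\zeta))):g(-\zeta)^TJg(\zeta)=J\}.\]
We consider five loop groups $\cG$:
\[
\begin{array}{c|ccccc}
\text{type}&\mathrm C&\mathrm B&\mathrm C'&\mathrm B'&\mathrm B''\\\hline
\cG&\Sp_{2r}(\CC((\zeta)))&\Spin_{2r+1}(\CC((\zeta)))&\SU^+_{2r+1}&\SU^-_{2r}&\SU^+_{2r}\\
\alpha_0&-2a_1&-a_1-a_2&-2a_1&-a_1-a_2&-2a_1\\
\alpha_r&2a_r&a_r&a_r&2a_r&a_{r-1}+a_r
\end{array}
\]
The following structure theory is standard; see \cite[Chapter 8]{Kac} and \cite{PR}. Each group acts on $V((\zeta))$ for an orthogonal or symplectic space $V$. Choose a hyperbolic basis $v_{\pm1},\dots,v_{\pm r}$, adding $v_0$ if $\dim V$ is odd. Let $T$ be the torus acting on $v_{\pm i}$ with weight $\pm a_i$. The standard Iwahori subgroup $\cB$ belongs to an affine Tits system. Its simple roots restrict to $T$ as the listed weights $\alpha_0,\alpha_r$ and as $\alpha_i=a_i-a_{i+1}$ for $0<i<r$.

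In the unitary types, write $\mathfrak{sl}_n=\mathfrak k\oplus\mathfrak p$ for the decomposition into skew-adjoint and self-adjoint matrices for $J$. The Lie algebra of $\cG$ is $\mathfrak k((\zeta^2))\oplus\zeta\mathfrak p((\zeta^2))$. The weights $\alpha_1,\dots,\alpha_r$ are the simple roots of $\mathfrak k$, and $\alpha_0$ is the lowest weight of $\mathfrak p$.

We use the symbols $W$, $W^0$, and $\sigma_i$ in all five types. The $\cG$-orbit of $L^0=V[[\zeta]]$ is the union of Schubert varieties $X_w$ for $w\in W^0$. These are birational images of the corresponding varieties $X_w\subset\cG/\cB$. For $\cG=\SU_n^\epsilon$ we denote this orbit by $\Gr^\epsilon$.

For $\lambda\in\ZZ^r$, let $L_\lambda$ be the lattice spanned by the vectors $\zeta^{\mp\lambda_i}v_{\pm i}$, along with $v_0$ if present. Then $wL^0=L_{w(0)}$ for the following affine action of $W$ on $\ZZ^r$. The linear part of $\sigma_i$ is the reflection in $\alpha_i$, and $\sigma_i(0)=0$ for $i>0$. Finally, $\sigma_0(0)$ is $(1,0,\dots,0)$ if $\alpha_0=-2a_1$ and is $(1,1,0,\dots,0)$ otherwise.

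Following Billey and Haiman \cite{BH}, we let $W$ act on $\Gamma^{(n)}[a_1,\dots,a_r]$. An element $w$ acts on the $a_i$ through its linear part, and
\[w(p_k)=p_k+\textstyle\sum_iw(0)_i\,a_i^k.\]
The divided differences $\partial_i=\alpha_i^{-1}(1-\sigma_i)$ preserve this ring and satisfy the nilCoxeter relations, so $\partial_w$ is defined for $w\in W$. They descend to the quotient $R$ by the ideal generated by the symmetric polynomials in $a_1^2,\dots,a_r^2$ without constant term.

We evaluate $f\in\Gamma^{(n)}[a_1,\dots,a_r]$ in $H^*(\cG/\cB)$ by substituting
\begin{equation}\label{p-eq}
p_k\mapsto-\tfrac12k!\,\ch_k(L)
\end{equation}
and sending $a_i$ to the Chern class of the line bundle attached to the weight $-a_i$.

\begin{lemma}\label{int-lem}
In each of the five types, if $f$ is homogeneous of degree $\ell(w)$ then $\int_{X_w}f=\partial_wf$.
\end{lemma}

\begin{proof}
Work $T$-equivariantly, and identify a weight with minus the Chern class of its one-dimensional representation. The character of $L_\lambda-L^0$ contains the weight $\pm a_i$ with multiplicity $\pm\lambda_i$. Hence \eqref{p-eq} restricts to $\sum_i\lambda_ia_i^k$ at $L_\lambda$, and $f$ restricts to $v(f)|_{p=0}$ at each fixed point $v\in W$.

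By the localization formula, pushing forward and pulling back along the $\PP^1$-fibration of type $i$ turns a class $\gamma$ into one with restrictions $(\gamma|_v-\gamma|_{v\sigma_i})/v(\alpha_i)$. This agrees with the action of $\partial_i$. The integral over $X_w$ is obtained by composing these operators along a reduced word and restricting to the identity.
\end{proof}

\begin{proposition}\label{iso-prop}
Evaluation is an isomorphism $R\cong H^*(\Fl_G)$ extending the one in Theorem~\ref{lss-thm}.
\end{proposition}

\begin{proof}
The exponents of $G$ are $1,3,\dots,2r-1$, and the classes \eqref{p-eq} are primitive by Lemma~\ref{ch-lem}. In view of \eqref{tensor-eq}, Theorem~\ref{lss-thm}(a), and Lemma~\ref{int-lem}, it suffices to show that $\partial_{\rho_k}p_k=\delta_k$ for odd $k<n$. Define
\[
\begin{aligned}
(b_1,\dots,b_{2r})&=(a_1,\dots,a_r,-a_r,\dots,-a_1)&&\text{in type C},\\
(b_0,\dots,b_{2r-1})&=(-a_1,a_2,\dots,a_r,-a_r,\dots,-a_2,a_1)&&\text{in type B},
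\end{aligned}
\]
and let $b_{\leq j}$ be the initial segment ending at $b_j$. We claim that $\partial_{\rho_j}p_k=\delta_jh_{k-j}(b_{\leq j})$ for $1\leq j\leq k$.

For $j=1$ the left side is $\frac12a_1^{k-1}$ or $(a_1^k+a_2^k)/(a_1+a_2)$, as required. The generator $\rho_{j+1}\rho_j^{-1}$ changes the set $b_{\leq j}$ only by replacing $b_j$ with $b_{j+1}$. Its root is $b_j-b_{j+1}$, except for $\sigma_r$ in type B, whose root is half of this. The claim follows by induction, and the case $j=k$ is what we need.
\end{proof}

Thus, in types B and C, the ring $R$ has a unique homogeneous basis $\{\fkS_w\}$ with $\deg\fkS_w=\ell(w)$ such that $\partial_v\fkS_w$ is $1$ for $v=w$ and $0$ for all other $v$ of length $\ell(w)$. Setting every $a_i=0$ turns $\fkS_w$ into $F^G_w$.

Such a basis also exists in the unitary types. Types $\mathrm C'$ and $\mathrm B'$ differ from C and B only by rescaling $\partial_r$. For type $\mathrm B''$, consider the automorphism of $R$ with
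\[a_i\mapsto-a_{r+1-i}\qquad\text{and}\qquad p_k\mapsto p_k+\tfrac12(a_1^k+\dots+a_r^k).\]
A check on generators shows that it carries $\alpha_i$ and $\sigma_i$ in type $\mathrm B''$ to $\alpha_{r-i}$ and $\sigma_{r-i}$ in type $\mathrm B'$. It is the identity modulo $a_1,\dots,a_r$.

\begin{definition}
In the unitary types, the \emph{affine Schur $Q$-function} of $w\in W^0$ is $Q_w=\fkS_w|_{a=0}$.
\end{definition}

Let $\ell_i(w)$ count the letters $\sigma_i$ in a reduced word for $w$, and let $w'$ be the image of $w$ under $\sigma_i\mapsto\sigma_{r-i}$. The preceding discussion shows that
\begin{equation}\label{q-eq}
Q_w=\begin{cases}
2^{-\ell_r(w)}F^G_w&\text{in type }\mathrm C'\\
2^{\ell_r(w)}F^G_w&\text{in type }\mathrm B'\\
2^{\ell_0(w)}F^G_{w'}&\text{in type }\mathrm B''.\end{cases}
\end{equation}
In type $\mathrm B''$, write $w\mapsto w^\tau$ for the diagram automorphism exchanging $\sigma_{r-1}$ and $\sigma_r$. Let $W^0_d$ be the set of elements of length $d$ in $W^0$.

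\begin{lemma}\label{dual-lem}
Fix a unitary type and numbers $c_w\in\QQ$ for $w\in W^0_d$. In type $\mathrm B''$, assume $c_w=c_{w^\tau}$. Then $f=\sum_wc_wQ_w$ has $\partial_wf=c_w$ for all $w\in W^0_d$.
\end{lemma}

\begin{proof}
It suffices to show that $g=\sum_wc_w\fkS_w$ lies in $\Gamma^{(n)}$, since then $f=g$. For $i>0$ we have $\partial_ig=0$, so $\sigma_i(g)=g$. In type $\mathrm B''$ the substitution $a_r\mapsto-a_r$ sends $\fkS_w$ to $\fkS_{w^\tau}$, so it also fixes $g$. In every case $g$ is invariant under all signed permutations of the $a_i$. The invariants of this group in $R$ are exactly $\Gamma^{(n)}$.
\end{proof}

\section{Positivity formulas}\label{pos-sect}

We treat the two families of involution Stanley symmetric functions together. Let $z_0=\id$ if $\epsilon=+$ and $z_0=s_1s_3\cdots s_{n-1}$ if $\epsilon=-$. Let $\cI^\epsilon$ be the set of involutions of the form $z_0\cdot u_\pi$, and for $z\in\cI^\epsilon$ define
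\[\iQ_z=2^{\ell'(z)-\ell'(z_0)}\sum_{z_0\cdot u_\pi=z}F_\pi.\]
If $\epsilon=+$ then $\cI^\epsilon=\tI_n$ and $\iQ_z=2^{\ell'(z)}\iF_z$. If $\epsilon=-$ then $\iQ_z=\iF^\fpf_z$, and by rotation invariance every function $\iF_y^\fpf$ has this form.

Let $\iota$ be the involution $t\mapsto t^{-1}$ of $\PP^1$ and write $\bar f=f\circ\iota$. A \emph{flagged Hermitian bundle} consists of a rank $n$ vector bundle $E$ on $\PP^1$, a perfect pairing $\beta:\iota^*E\otimes E\to\mathcal O$ with $\beta(v,u)=\epsilon\overline{\beta(u,v)}$, and a complete flag $E_\bullet$ in the fiber at $t=0$. An example is $E^0=\mathcal O^n$ with $\beta(u,v)=\bar u^TJv$ and the standard flag.

These objects are the torsors under a smooth affine group scheme on the curve $\PP^1/\iota$, namely the sheaf of automorphisms of $E^0$ with its form and flag. They therefore form a smooth algebraic stack, locally of finite type \cite[Proposition 1]{Heinloth}. Let $\cM$ be the connected component containing $E^0$. Each open substack of finite type is the quotient of a smooth variety by a general linear group, as one sees by framing the sections of a sufficiently positive twist of $E$. We define cohomology and cycle classes equivariantly on these substacks, as in \cite{EdGr}. Each calculation below takes place in one of them.

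We need two maps to $\cM$. A point of $\Fl$ is a lattice $L\subset\CC((t))^n$ with a flag in $L/tL$. Modifying $E^0$ to have the lattice $L$ at $0$ and the dual lattice at $\infty$ gives
\[\Phi_0:\Fl\to\cM.\]
Next, the coordinate $\zeta=(1-t)/(1+t)$ at $t=1$ satisfies $\bar\zeta=-\zeta$, so each $L\in\Gr^\epsilon$ is self-dual for $\beta$. Modifying $E^0$ to have the lattice $L$ at $1$, and keeping the standard flag at $0$, gives
\[\Phi_1:\Gr^\epsilon\to\cM.\]
We postpone the proofs of the next three theorems until Section~\ref{proof-sect}. In them, $W$ and $\partial_w$ refer to $\SU_n^\epsilon$.

\begin{theorem}[Stratification property]\label{strat-thm}
The isomorphism classes of complex points of $\cM$ are indexed by $\cI^\epsilon$. The closure $Z_z$ of the point indexed by $z$ has codimension $\deg\iQ_z$, and
\[\Phi_0^*[Z_z]=2^{\ell'(z)-\ell'(z_0)}\sum_{z_0\cdot u_\pi=z}\xi^\pi.\]
\end{theorem}

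\begin{theorem}[Transversality property]\label{trans-thm}
Let $z\in\cI^\epsilon$, $d=\deg\iQ_z$, and $w\in W^0_d$. Then $c_{zw}:=\int_{X_w}\Phi_1^*[Z_z]$ is a nonnegative integer. In type $\mathrm B''$ we have $c_{zw}=c_{zw^\tau}$.
\end{theorem}

\begin{theorem}[Degeneration property]\label{degen-thm}
Let $Y\subset\Gr$ be a Schubert variety of dimension $d$. There are integers $b_w\in\NN$ for $w\in W^0_d$ such that:
\begin{enumerate}
\item[(a)] $\int_Yf=\sum_wb_w\,\partial_wf$ for all $f\in\Gamma^{(n)}$ homogeneous of degree $d$.
\item[(b)] $\int_Y\iQ_z=\sum_wb_w\,c_{zw}$ for all $z\in\cI^\epsilon$ with $\deg\iQ_z=d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{q-thm}
If $z\in\cI^\epsilon$ and $d=\deg\iQ_z$, then $\iQ_z=\sum_{w\in W^0_d}c_{zw}Q_w$ and $c_{zw}=\partial_w\iQ_z\in\NN$. In types $\mathrm C'$ and $\mathrm B'$, each $Q_w$ is an $\NN$-linear combination of affine Schur functions.
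\end{theorem}

\begin{proof}
Let $f=\sum_wc_{zw}Q_w$. By Theorem~\ref{trans-thm} and Lemma~\ref{dual-lem}, we have $\partial_wf=c_{zw}\in\NN$. Theorem~\ref{degen-thm} then shows that $f$ and $\iQ_z$ have the same integral over every Schubert variety $Y\subset\Gr$, so $f=\iQ_z$.

In types $\mathrm C'$ and $\mathrm B'$, Lemma~\ref{dual-lem} also applies to a single function $Q_w$. Theorem~\ref{degen-thm}(a) gives $\int_YQ_w=b_w\in\NN$, and these integrals are the affine Schur coefficients of $Q_w$.
\end{proof}

We can now prove the main theorem. Recall that $G$ is $\Sp_{n-1}$ for odd $n$ and $\Spin_{n+1}$ for even $n$.

\begin{theorem}\label{main-thm}
The Schubert classes of $\Gr_G$ can be rescaled by powers of two and indexed by the $n$-strict partitions $\mu$ so that the resulting basis $\{P^{(n)}_\mu\}$ of $\Gamma^{(n)}$ has these properties:
\begin{enumerate}
\item[(a)] If $z\in\tI_n$ then $\iF_z\in P^{(n)}_{\mu(z)}+\sum_{\nu<\mu(z)}\NN P^{(n)}_\nu$.
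\item[(b)] If $z\in\tI_n$ has no fixed points then $\iF^\fpf_z\in P^{(n)}_{\mu^\fpf(z)}+\sum_{\nu<\mu^\fpf(z)}\NN P^{(n)}_\nu$.
\item[(c)] For each $n$-strict $\mu$ we have $P^{(n)}_\mu\in F_\mu+\sum_{\lambda<\mu}\NN F_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal Q=\{Q_w:w\in W^0\}$, taken in type $\mathrm C'$ if $n$ is odd and in type $\mathrm B'$ if $n$ is even. By \eqref{q-eq} this is a rescaling of the Schubert basis. By Theorem~\ref{q-thm} its elements are affine Schur positive and have monomial coefficients in $\NN$. Every $\iF_z$ and $\iF^\fpf_z$ is a nonnegative rational combination of $\mathcal Q$. This is immediate from Theorem~\ref{q-thm}, except for $\iF_z$ with $n$ even, where we also use \eqref{q-eq} and Theorem~\ref{lss-thm}(b).

Given an $n$-strict $\mu$, choose $z$ with $\mu(z)=\mu$ using Theorem~\ref{span-thm}. No monomials cancel in the expansion of $\iF_z$ in $\mathcal Q$. Hence some element of $\mathcal Q$ involves $m_\mu$ and otherwise only those $m_\lambda$ with $\lambda<\mu$. In each degree, $\mathcal Q$ has as many elements as there are $n$-strict partitions. So this element is unique, and every element of $\mathcal Q$ arises from one $\mu$. Define $P^{(n)}_\mu$ to be its multiple in which $m_\mu$ has coefficient $1$.

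The same absence of cancellation, together with Theorems~\ref{lam-thm} and \ref{mz-thm} and Lemma~\ref{fpf-lem}, gives (a), (b), and (c) with nonnegative rational coefficients. By unitriangularity, it remains to show that each $P^{(n)}_\mu$ has integer monomial coefficients and differs from a Schubert class by a power of two.

Suppose $n$ is even. Choose $z$ with $\mu^\fpf(z)=\mu$. By Theorem~\ref{q-thm}, $\iF^\fpf_z$ is an $\NN$-linear combination of $\mathcal Q$, and its coefficient of $m_\mu$ is $1$. The element of $\mathcal Q$ indexed by $\mu$ therefore already has leading coefficient $1$, so it equals $P^{(n)}_\mu$.

Suppose $n$ is odd. The relations
\[P_i^2=(-1)^{i-1}P_{2i}+2\sum_{0<j<i}(-1)^{j-1}P_{i-j}P_{i+j}\qquad(2i<n)\]
show, by induction on dominance order, that the products $P_{\mu_1}P_{\mu_2}\cdots$ with $\mu$ an $n$-strict partition span $\ZZ[P_1,\dots,P_{n-1}]$. By counting, they are a $\ZZ$-basis. Theorem~\ref{lss-thm}(c) now implies that in each degree, the matrix of coefficients of the $2^{\ell(\mu)}m_\mu$ in the Schubert classes is invertible over $\ZZ$. This matrix is triangular with positive diagonal, so the Schubert class indexed by $\mu$ is $2^{\ell(\mu)}P^{(n)}_\mu$. The coefficient of $m_\lambda$ in $P^{(n)}_\mu$ thus lies in $2^{\ell(\lambda)-\ell(\mu)}\ZZ$. It is an integer because $\lambda\leq\mu$ implies $\ell(\lambda)\geq\ell(\mu)$.
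\end{proof}

\begin{example}
For $n=4$, the basis elements of degrees three and four are
\[
\begin{aligned}
P^{(4)}_3&=m_3+m_{21}+2m_{1^3},&P^{(4)}_{31}&=m_{31}+m_{2^2}+2m_{21^2}+4m_{1^4},\\
P^{(4)}_{21}&=m_{21}+2m_{1^3},&P^{(4)}_{2^2}&=m_{2^2}+2m_{21^2}+4m_{1^4}.
\end{aligned}
\]
Writing $z$ as $[z(1),\dots,z(4)]$, we have
\[\iF_{[4,2,3,1]}=P^{(4)}_3+P^{(4)}_{21}\qquad\text{and}\qquad\iF_{[4,3,2,1]}=P^{(4)}_{31}+P^{(4)}_{2^2}.\]
The examples computed in \cite[\S3]{MZ} and \cite[\S3]{Zhang} are $\iF_{[1,2,8,-1]}=P^{(4)}_{31}=F_{31}+F_{21^2}+F_{1^4}$ and $\iF^\fpf_{[6,-3,8,-1]}=P^{(4)}_{2^2}$.
\end{example}

\begin{remark}
In degrees less than $r$, the elements of $W^0$ for $G$ do not involve $\sigma_r$. The relevant divided differences are then those of \cite{BH} in types C and D, and $P^{(n)}_\mu$ is the Schur $P$-function $P_\mu$. Taking $n$ large therefore recovers the Schur $P$-positivity theorems of \cite{HMP4,HMP5}. Those papers also give combinatorial rules for the coefficients. In the affine case, Theorem~\ref{q-thm} computes $c_{zw}$ by divided differences, but we do not know a manifestly positive combinatorial rule.
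\end{remark}

\section{Proof of stratification, transversality, and degeneration properties}\label{proof-sect}

This section contains the proofs of Theorems~\ref{strat-thm}, \ref{trans-thm}, and \ref{degen-thm}.

\subsection{Stratification}

Extend the standard basis of $\CC^n$ to a $\CC$-basis $\{e_i\}_{i\in\ZZ}$ of $\CC[t^{\pm1}]^n$ by setting $e_{i-n}=te_i$. Matrices over $\CC[t^{\pm1}]$ then become periodic banded $\ZZ\times\ZZ$ matrices, and $A\mapsto A^*=\bar A^T$ becomes transposition. We view $\tS_n$ as a group of permutation matrices. Let $\mathfrak b$ be the algebra of upper triangular periodic banded matrices and let $B$ be its group of units.

A flagged Hermitian bundle is determined by its restriction to $\mathbb A^1$, its flag, and the restriction of $\beta$ to $\mathbb A^1\setminus\{0\}$, since the lattice at $\infty$ is dual to the one at $0$. Choosing a basis over $\CC[t]$ adapted to the flag identifies isomorphism classes with orbits of invertible matrices $A=\epsilon A^*$ under $A\mapsto b^*Ab$ for $b\in B$. Such an $A$ has constant determinant. By the Birkhoff decomposition, it lies in $B^*zB$ for a unique $z\in\tS_n$, which we call its \emph{type}.

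\begin{lemma}\label{type-lem}
Taking types is a bijection from isomorphism classes of flagged Hermitian bundles to $\tI_n$ if $\epsilon=+$, and to the fixed-point-free elements of $\tI_n$ if $\epsilon=-$.
\end{lemma}

\begin{proof}
Let $A=\epsilon A^*$ have type $z$. Transposing shows that $z=z^{-1}$. After acting by $B$ we may assume $A=zb$ with $b\in B$. Then $b=\epsilon zb^*z$, so $b_{ii}=\epsilon b_{z(i)z(i)}\neq0$. This rules out fixed points when $\epsilon=-$. Conversely, each allowed $z$ is the type of the matrix $A_z$ that sends $e_i$ to $e_{z(i)}$ if $z(i)\leq i$ and to $\epsilon e_{z(i)}$ otherwise.

For uniqueness we use a familiar square root argument. We may assume $A=A_zb$ with $b\in B$, so that $b^*A_z=A_zb$. Then $b$ lies in the finite-dimensional algebra $\mathfrak b\cap A_z^{-1}\mathfrak b^*A_z$. Hence $b$ is a unit of the finite-dimensional commutative algebra $\CC[b]$, where it has an invertible square root $c$. Now $c\in B$ and $c^*A_z=A_zc$, so $A=c^*A_zc$.
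\end{proof}

The type determines the splitting type of $E$, and only finitely many types give each splitting type. Each open substack of finite type is therefore a finite union of locally closed points. Write $Z_z$ for the closure of the point of type $z$.

The bundle $E|_{\mathbb A^1}$ with its flag is equivalent to a chain of bundles $\cdots\subset L_j\subset L_{j+1}\subset\cdots$ with $L_{j-n}=tL_j$ and quotients of length one. Shifting the indices is an automorphism of the stack of flagged Hermitian bundles, and it rotates types. Forgetting the $L_j$ with $j\equiv i\pmod n$ defines a $\PP^1$-bundle $q_i$. The map $\Phi_0$ forms a Cartesian square with $q_i$ and the $\PP^1$-fibration of $\Fl$ of type $i$.

\begin{lemma}\label{fiber-lem}
Consider the fiber of $q_i$ through a point of type $y$.
\begin{enumerate}
\item[(a)] If $y(i)<y(i+1)$ and $z=y\cdot u_i$, then exactly $2^{\ell'(z)-\ell'(y)}$ points of the fiber have type $z$, and all others have type $y$.
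\item[(b)] If $\epsilon=-$ and $y(i)=i+1$, then all points of the fiber have type $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\GL_2$ act periodically on the blocks $\{i,i+1\}+kn$. The fiber consists of the matrices $g^*A_yg$, with $g\in\GL_2$ taken modulo upper triangular matrices.

Suppose $y$ preserves $\{i,i+1\}$. Then only the diagonal blocks change. In case (b) they are multiplied by $\det g$, which does not affect the type. If $y$ fixes $i$ and $i+1$, they become $g^Tg$. The type is then $ys_i$ if the first column of $g$ spans one of the two isotropic lines, and is $y$ otherwise.

In the remaining case, $y(i)<y(i+1)$ and these two integers do not form a block, because $y(i)\equiv i\pmod n$ forces $y(i)=i$. The choice $g=s_i$ gives type $s_iys_i$. Every other point is represented by an elementary matrix $g:e_i\mapsto e_i+ce_{i+1}$. The matrix $v=A_ygA_y^{-1}$ is block lower unitriangular, so $g^*v(g^*)^{-1}\in B^*$. Also, $v'=A_y^{-1}g^*A_y$ lies in $B$. Thus $g^*A_yg=g^*v(g^*)^{-1}\cdot A_y\cdot v'$ has type $y$.
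\end{proof}

\begin{proof}[Proof of Theorem~\ref{strat-thm}]
Every type $z$ with $z(i)>z(i+1)$ either is as in Lemma~\ref{fiber-lem}(b), or equals $y\cdot u_i$ for a unique type $y$. In the latter case, the lemma shows that $Z_y=q_i^{-1}(q_i(Z_z))$ and that $Z_z\to q_i(Z_z)$ is generically finite of degree $2^{\ell'(z)-\ell'(y)}$. In particular, $Z_z$ has codimension one in $Z_y$. For every $z$ not of the form $y\cdot u_i$, the closure $Z_z$ is a union of fibers of $q_i$. The operator $D_i=q_i^*q_{i*}$ therefore satisfies
\begin{equation}\label{d-eq}
D_i[Z_z]=\begin{cases}2^{\ell'(z)-\ell'(y)}[Z_y]&\text{if $z=y\cdot u_i$ for a type $y$}\\0&\text{otherwise.}\end{cases}
\end{equation}

The generic point of a component cannot have the form $y\cdot u_i$. It must therefore be $\id$ if $\epsilon=+$, and one of $s_1s_3\cdots s_{n-1}$ and $s_2s_4\cdots s_n$ if $\epsilon=-$. Shifting the chain exchanges the last two, so both are generic points. Since the stack is smooth, its irreducible components are disjoint. Hence $\cM=Z_{z_0}$, the points of $\cM$ are indexed by $\cI^\epsilon$, and $Z_z$ has codimension $\ell(\pi)$ when $z=z_0\cdot u_\pi$.

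Finally, let $\pi=s_{i_1}\cdots s_{i_d}$ be reduced, where $d$ is the codimension of $Z_z$. The coefficient of $\xi^\pi$ in $\Phi_0^*[Z_z]$ is found by applying the corresponding push-pull operators on $\Fl$. By base change it equals $\Phi_0^*D_{i_1}\cdots D_{i_d}[Z_z]$. By \eqref{d-eq}, this is $2^{\ell'(z)-\ell'(z_0)}$ if $z_0\cdot u_\pi=z$ and zero otherwise.
\end{proof}

\subsection{Transversality}

The group $\SU^\epsilon_n$ does not act on $\cM$, but moving lattices by this group accounts for all infinitesimal deformations.

\begin{lemma}\label{tangent-lem}
Fix $w\in W^0$. There is a polynomial map $g:\CC^M\to\SU^\epsilon_n$ with $g(0)=1$ such that, for every $L\in X_w$, the map $c\mapsto\Phi_1(g(c)L)$ is surjective on tangent spaces at $c=0$.
\end{lemma}

\begin{proof}
Let $\cE_L$ be the sheaf of endomorphisms of the bundle $\Phi_1(L)$ that preserve the flag at $0$ and its annihilator flag at $\infty$. Taking adjoints is an involution of $H^1(\PP^1,\cE_L)$. Its $(-1)$-eigenspace is the tangent space of $\cM$, that is, the space of first-order deformations up to isomorphism.

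Compute $H^1$ using the affine curve $\PP^1\setminus\{1\}$ and the formal disc at $1$. This gives a surjection
\[\kappa_L:\mathfrak{gl}_n((\zeta))\to H^1(\PP^1,\cE_L)\]
that commutes with adjoints. Its restriction to the Lie algebra of $\SU^\epsilon_n$ is the derivative of $g\mapsto\Phi_1(gL)$. Scalar matrices lie in the kernel, because $H^1(\PP^1,\mathcal O)=0$. Hence this Lie algebra surjects onto the tangent space.

The sheaves $\cE_L$ for $L\in X_w$ contain a common coherent subsheaf $\cE$ that agrees with each of them away from $t=1$. All the maps $\kappa_L$ thus factor through the finite-dimensional space $H^1(\PP^1,\cE)$, in which large powers of $\zeta$ map to zero. Both $\mathfrak k$ and $\mathfrak p$ are spanned by nilpotent matrices: the span of these matrices is a $\mathfrak k$-submodule containing all weight spaces of nonzero weight, and neither module has a trivial summand.

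We can therefore choose nilpotent elements $\eta_1,\dots,\eta_M$, each in some $\zeta^{2j}\mathfrak k$ or $\zeta^{2j+1}\mathfrak p$, whose images span the image of the Lie algebra in $H^1(\PP^1,\cE)$. Take $g(c)=\exp(c_1\eta_1)\cdots\exp(c_M\eta_M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans-thm}]
Let $X\to X_w$ be a projective resolution of singularities, written $x\mapsto L_x$. Define $\Psi:\CC^M\times X\to\cM$ by $\Psi(c,x)=\Phi_1(g(c)L_x)$. The source and target are smooth, so $\Psi$ is smooth along $\{0\}\times X$ by Lemma~\ref{tangent-lem}. As $X$ is proper, $\Psi$ is smooth on $U\times X$ for some Zariski open neighborhood $U$ of $0$.

On $U\times X$, the class $\Psi^*[Z_z]$ is then the class of $\Psi^{-1}(Z_z)$, which is empty or reduced of pure dimension $M$. By generic smoothness, this subscheme meets $\{c\}\times X$ transversally in finitely many points for general $c\in U$. The number of points is $\int_{\{c\}\times X}\Psi^*[Z_z]$. This integral does not depend on $c$, and it equals $c_{zw}$ when $c=0$.

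In type $\mathrm B''$, let $\tau$ be the isometry exchanging $v_r$ and $v_{-r}$. It normalizes $\cB$ and maps $X_w$ onto $X_{w^\tau}$. The composition $\Phi_1\circ\tau$ is isomorphic to the map defined like $\Phi_1$ but with a different constant flag at $0$. The variety of flags is connected, so the two maps induce the same pullback in cohomology. Hence $c_{zw}=c_{zw^\tau}$.
\end{proof}

\subsection{Degeneration}

We first recall why $\Gr^\epsilon$ is a connected component of the space of self-dual lattices in $\CC((\zeta))^n$; compare \cite{PR}. Any two such lattices are isometric, since a perfect form over $\CC[[\zeta]]$ is determined up to isometry by its reduction modulo $\zeta$. After multiplying by a scalar $x$ with $x\bar x=1$, an isometry has determinant $\pm1$. So $\SU^\epsilon_n$ has at most two orbits, each of them connected. If $\epsilon=+$, then $L^0$ has an automorphism of determinant $-1$ and there is one orbit. If $\epsilon=-$, then $L/\zeta^NL^0$ is maximal isotropic in $\zeta^{-N}L^0/\zeta^NL^0$ for the symmetric form $\mathrm{Res}\,\beta$. The parity of $\dim L/(L\cap L^0)$ is therefore locally constant, and it separates the orbits of $L^0$ and $L_{(1,0,\dots,0)}$.

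\begin{proof}[Proof of Theorem~\ref{degen-thm}]
Choose $N$ with $t^NL^0\subset L\subset t^{-N}L^0$ for all $L\in Y$. Let $C=\mathbb A^1\setminus\{-1\}$, and for $c\in C$ let $\Delta_c$ be the divisor $N[c]+N[\iota(c)]$ on $\PP^1$. Let $\cH$ be the scheme of triples $(c,E,E_\bullet)$, where
\[E^0(-\Delta_c)\subset E\subset E^0(\Delta_c)\]
is a subsheaf of degree zero on which $\beta$ is regular, and $E_\bullet$ is a flag in its fiber at $0$. This scheme is closed in a flag bundle over a relative Quot scheme, so it is projective over $C$. The determinant of $\beta$ on $E$ is a nonzero section of a line bundle of degree zero, so $\beta$ is perfect. Thus $\cH$ carries a family of flagged Hermitian bundles.

If $c\neq1$ then $c\neq\iota(c)$, and $E$ is determined by its lattice at $c$, the lattice at $\iota(c)$ being the dual. We view the former as a lattice in $\CC((t))^n$ by using the local coordinate $t-c$. Taking the standard flag then embeds $Y\times(C\setminus\{0,1\})$ in $\cH$. Let $\cY$ be the closure of the image. It is irreducible, projective, and flat over $C$, and it maps to $\cM$. Write $Y_c$ for its fibers. The integral of a cohomology class over the cycle $[Y_c]$ is constant on any open subset of $C$ over which the class is defined.

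\emph{The fiber at $c=1$.} Over $C\setminus\{0\}$ the flag remains standard, so $Y_1$ consists of self-dual lattices at $t=1$. This fiber contains $L^0$, and it is connected by Zariski's connectedness theorem. Its support therefore lies in $\Gr^\epsilon$, where the map to $\cM$ is $\Phi_1$. An effective cycle in a finite union of Schubert varieties is equivalent to an effective $\cB$-stable cycle \cite{KN}. Hence
\[[Y_1]=\sum_{w\in W^0_d}b_w[X_w]\qquad\text{for some }b_w\in\NN.\]

\emph{Proof of (a).} Let $\cV$ be the vector bundle on $\cY$ with fibers $H^0(\PP^1,E/E^0(-\Delta_c))$. For odd $k<n$, set $\gamma_k=-\frac12k!\,\ch_k(\cV)$. On $Y_1$ we have $\cV=L/\zeta^{2N}L^0$, so $\gamma_k$ restricts to the class \eqref{p-eq}.

On $Y_c\cong Y$ for $c\neq0,1$, the bundle $\cV$ has one summand supported at $c$ and one at $\iota(c)$. The first is $L/t^NL^0$. The residue pairing identifies the second with the dual of $t^{-N}L^0/L$. Since $k$ is odd, each summand has $k$th Chern character $\ch_k(L)$. Thus $\gamma_k$ restricts to $p_k$ by Lemma~\ref{ch-lem}. Substitute $\gamma_k$ for $p_k$ in $f$ and integrate over these two fibers. By Lemma~\ref{int-lem}, this gives $\int_Yf=\sum_wb_w\,\partial_wf$.

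\emph{Proof of (b).} Recording the lattice at $c$ is a morphism $\mathrm{pr}:\cY\setminus Y_1\to Y$. The fiber $Y_0$ lies in $\Fl$, where $\mathrm{pr}$ is the projection to $\Gr$ and the map to $\cM$ is $\Phi_0$.

Each line bundle $E_i/E_{i-1}$ is trivial on $\cY\setminus Y_0$, so it is represented by a Cartier divisor supported on $Y_0$. Since $Y_0$ is a principal divisor, the commutativity of intersections of divisors \cite[Theorem 2.4]{Fulton} gives $c_1(E_i/E_{i-1})\cap[Y_0]=0$ in the Chow group of $Y_0$. By \eqref{tensor-eq} and Theorem~\ref{lam-geom-thm}, these Chern classes generate an ideal of $H^*(\Fl)$ that contains every $\xi^\pi-\mathrm{pr}^*F_\pi$. Applying Theorem~\ref{strat-thm}, we conclude that
\[\int_Y\iQ_z=\int_{Y_0}\mathrm{pr}^*\iQ_z=\int_{Y_0}\Phi_0^*[Z_z]=\int_{Y_1}\Phi_1^*[Z_z]=\sum_wb_wc_{zw}.\qedhere\]
\end{proof}

\end{document}
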